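\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\nocd}{\mathsf{No}\text{-}\mathsf{CD}}
\newcommand{\Exchange}{\mathsf{Exchange}}
\newcommand{\Gather}{\mathsf{Gather}}
\newcommand{\Share}{\mathsf{Share}}
\newcommand{\Select}{\mathsf{Select}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tO}{\tilde{O}}

\title{A Short Proof of the Energy Bound for Diameter Computation in Bounded-Genus Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a multi-hop radio network, the energy used by a vertex is the number of rounds in which it transmits or listens. Chang proved that the exact diameter of an $n$-vertex network of bounded genus can be computed with $\tO(\sqrt n)$ energy in $\tO(n^{1.5})$ time, without collision detection. We give a short, self-contained proof of this theorem. The original proof constructs one subgraph that has the same diameter as the network. We instead broadcast a simpler subgraph, let each vertex attach its own low-degree component to it, and take the largest of the resulting diameters. Two rules for selecting components then suffice in place of seven, and all communication reduces to a single variant of the decay protocol. The same tools give short proofs of Chang's upper bounds for minimum cut.
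\end{abstract}

\section{Introduction}

A \emph{radio network}~\cite{CK85} is a connected simple graph $G=(V,E)$ whose $n\ge 2$ vertices are computing devices. The devices know $n$ but not the graph, and they operate in synchronous rounds from a common starting time. In a round, a device may transmit a message of any length, listen, or sleep. A listener receives a message precisely when exactly one of its neighbors transmits. We work in the $\nocd$ model, where there is no other feedback. In particular, a collision sounds the same as silence.

Devices have private randomness. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-C})$, for a constant $C$ of our choice. Each device starts by drawing an $O(\log n)$-bit identifier, and w.h.p.\ no two of these coincide.

\paragraph{Complexity measures.}
The \emph{time} of an algorithm is its number of rounds. Its \emph{energy} is the largest number of rounds in which any one device is awake. Both are worst-case bounds, while the output need only be correct w.h.p. We use $\tO(\cdot)$ to hide factors polylogarithmic in $n$.

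\subsection{Prior work}

Chang, Dani, Hayes, He, Li, and Pettie~\cite{CDHHLP18} showed how to broadcast in any network with $\tO(1)$ energy. Breadth-first search is also possible with $\tO(1)$ energy, by a result of Dani and Hayes~\cite{DH22} that improves on~\cite{CDHP20}. The diameter is harder: it requires $\Omega(n)$ energy in general, and nearly that much on sparse graphs~\cite{CDHP20}. Chang~\cite{Chang} showed that $\tO(\sqrt n)$ energy is enough when the genus is bounded. His is the only earlier proof of this bound that we know of.

\subsection{Our contribution}

\paragraph{Bounded-genus graphs.}
Throughout, $g$ is a fixed constant, and $G$ is promised to embed in the orientable surface with $g$ handles. The devices are not given an embedding.

\paragraph{Diameter.}
We give a simpler proof of the main theorem of~\cite{Chang}.

\begin{restatable}[Chang]{theorem}{thmdiam}\label{thm:diam}
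In a $\nocd$ network of bounded genus, all vertices can learn the exact diameter w.h.p., using $\tO(n^{1.5})$ time and $\tO(\sqrt n)$ energy.
\end{restatable}

As in~\cite{Chang}, we remove the vertices of degree at least $\sqrt n$ and let each remaining component learn its own topology. There may be too many components to broadcast them all, so some must be selected. Chang selects enough of them to form a subgraph $G^\star$ with $\diam(G^\star)=\diam(G)$. This takes seven families of extremal components, denoted there by $A_1,A_2,B,R,A_1^k,A_2^k,B^l$. Runners-up are needed because both ends of a diametral path may be replaced from the same component. Further families cover the case where both ends lie in one component, for each possible length of a detour outside it.

Our main observation is that \emph{at most one end of a diametral path ever has to be replaced}. The vertex at the other end knows its own component, so it can measure the distance itself. We therefore broadcast a subgraph whose diameter may be wrong, let each vertex add its own component, and take a maximum at the end. This needs no runners-up, no families for pairs inside a component, and no separate treatment of components with only one high-degree neighbor. The correctness proof becomes a single short lemma (Lemma~\ref{lem:views}).

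The communication is simpler as well. The proof in~\cite{Chang} uses five one-hop protocols, among them an approximate counting protocol and a multi-message protocol with shared randomness. We use one (Lemma~\ref{lem:exchange}), and it identifies the high-degree vertices directly.

Several ingredients are retained from~\cite{Chang}: the partition and counting arguments of Section~\ref{sec:partition}, the plan of collecting extremal components at a high-degree vertex, and the preservation of distances by a shortest connecting component. Both proofs use the labeling algorithm of~\cite{CDHHLP18}, whose analysis we include in Appendix~\ref{app:labeling}. The only result that our proof of Theorem~\ref{thm:diam} quotes without proof is the edge bound given by Euler's formula.

\paragraph{Minimum cut.}
The other two upper bounds of~\cite{Chang} follow from the same tools. They are proved in Section~\ref{sec:cut}, which plays no part in the proof of Theorem~\ref{thm:diam}.

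\begin{restatable}[Chang]{theorem}{thmcut}\label{thm:cut}
In a $\nocd$ network of bounded genus, all vertices can learn the size of a global minimum cut w.h.p., using $\tO(n^{1.5})$ time and $\tO(\sqrt n)$ energy.
\end{restatable}

\begin{restatable}[Chang]{theorem}{thmstcut}\label{thm:stcut}
In a $\nocd$ network of bounded genus, all vertices can learn the size of an $s$--$t$ minimum cut within a factor $1\pm\epsilon$ w.h.p., using $\tO(n^{1.5}+\sqrt n\,\epsilon^{-O(1)})$ time and $\tO(\sqrt n+\epsilon^{-O(1)})$ energy.
\end{restatable}

\subsection{Additional related work}

Describing a vertex by its distances to a separator is a standard technique in diameter algorithms; see, for example,~\cite{KPPS25,LP19}. In particular, Cohen et al.~\cite{CGKPSTW} summarize one side of a two-vertex separator by its maximal pairs of distances. Our second selection rule is an instance of that idea.

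Chang and Guan~\cite{CG26} recently solved aggregation in radio networks with $\tO(\Delta^\ast)$ energy, where $\Delta^\ast$ is the least maximum degree of a spanning tree. This parameter can be linear in $n$ even for planar graphs. For polynomial energy lower bounds in the $\mathsf{CONGEST}$ model, see Dufoulon, Pandurangan, and Robinson~\cite{DPR26}.

\section{Tools}

This section gives a one-hop protocol and then runs it along the layers of a labeling.

\subsection{Communication between neighbors}

The following protocol is the decay protocol of Bar-Yehuda, Goldreich, and Itai~\cite{BGI92}, run for $x$ times as long.

\begin{lemma}\label{lem:exchange}
Suppose that some vertices are senders, each with a message, and some are receivers; a vertex may be both. For each integer $x\ge1$ there is a protocol $\Exchange(x)$ with $O(x\log^2 n)$ rounds in which, w.h.p., every receiver with $d$ sending neighbors hears at least $\min\{d,x\}$ of them.
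\end{lemma}

\begin{proof}
A \emph{block} consists of rounds $i=1,\dots,\lceil\log_2 2n\rceil$. In round $i$, each sender transmits independently with probability $2^{-i}$, and each receiver that is not transmitting listens. The protocol runs $O(x\log n)$ blocks.

Fix a receiver with $d\ge1$ sending neighbors. Each block has a round whose probability $p$ lies in $(\frac1{4d},\frac1{2d}]$. In that round, any given sending neighbor is heard with probability at least $p(1-p)^d\ge p/2\ge\frac1{8d}$. Among the $d$ neighbors, fix $m=\min\{d,x\}$ disjoint groups of size $\lfloor d/m\rfloor\ge\frac d{2x}$. No two neighbors are heard in the same round, so in each block a given group is heard with probability at least $\frac1{16x}$. By a union bound, w.h.p.\ every receiver hears from each of its groups.
\end{proof}

Our algorithms make polynomially many calls to $\Exchange$, so we may assume that all of them succeed. Every step is allotted a fixed number of rounds, and a vertex that reaches the claimed energy bound stops. The cost bounds therefore hold even when a call fails.

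\subsection{Communication along layers}

Let $F$ be an induced subgraph of $G$, and suppose that each vertex knows whether it belongs to $F$. While a protocol runs on $F$, all other vertices sleep, so the components of $F$ do not interfere with each other.

Following~\cite{CDHHLP18}, a labeling of $F$ by nonnegative integers is \emph{good} if each vertex with label $i>0$ has a neighbor in $F$ with label $i-1$. The vertices with label $i$ form \emph{layer} $i$, and those in layer $0$ are \emph{roots}. The largest label is the \emph{depth}; it is always less than $n$. A \emph{layering} is a good labeling with exactly one root in each component.

\begin{restatable}[Chang et al.]{lemma}{lemlabel}\label{lem:label}
A layering of $F$ can be computed w.h.p.\ in $\tO(n)$ time and $\tO(1)$ energy.
\end{restatable}

This is the result of~\cite{CDHHLP18} proved in Appendix~\ref{app:labeling}. The next lemma collects three familiar uses of a layering; compare~\cite{Chang,CDHHLP18,CDHP20}.

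\begin{lemma}\label{lem:sweep}
Suppose that $F$ has been given a layering of depth at most $h$, where $h\ge1$ is known. Let each vertex hold at most one message; different vertices may hold the same message. The following tasks can be solved w.h.p., in all components of $F$ simultaneously.
\begin{description}
\item[$\Gather(x)$.] If $F$ has maximum degree at most $x$, each vertex learns all messages of its component.
\item[$\Share(x)$.] If a component holds $y$ distinct messages, all its vertices learn the same $\min\{x,y\}$ of them.
\item[$\Select$.] If the messages have integer keys in a known range $[0,n^{O(1)}]$, all vertices of a component learn one of its messages with largest key, or learn that it has no message. The same holds for the smallest key.
\end{description}
The first two tasks take $\tO(hx)$ time and $\tO(x)$ energy. The third takes $\tO(h)$ time and $\tO(1)$ energy.
\end{lemma}

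\begin{proof}
In an \emph{$x$-sweep}, some vertices offer their messages. For $i=h,\dots,1$, we run $\Exchange(x)$ from layer $i$ to layer $i-1$. The senders are the vertices that offer a message or have received one during this sweep, and each sends all such messages together. The root then makes an announcement, which is relayed by $\Exchange(1)$ from layer $i-1$ to layer $i$ for $i=1,\dots,h$. Each vertex takes part in at most four calls, so a sweep costs $\tO(hx)$ time and $\tO(x)$ energy.

If all degrees are at most $x$, the root receives every offered message and can announce them all. This solves $\Gather(x)$.

Whatever the degrees, a $1$-sweep brings at least one offered message to the root if any is offered. The root announces one such message, or that there is none. For $\Share(x)$, run $x$ of these sweeps, each time offering only the messages not yet announced. For $\Select$, offer only the messages with key at least $\theta$, and find by binary search the largest $\theta$ for which a message is announced. This takes $O(\log n)$ sweeps. The smallest key is found symmetrically.
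\end{proof}

\section{Graph partitioning}\label{sec:partition}

We use the partition of~\cite{Chang}, with its first two types of components merged. Put $k=\lceil\sqrt n\,\rceil$. A vertex of degree at least $k$ is a \emph{hub}, and $H$ is the set of hubs. A \emph{piece} is the vertex set of a component of $G-H$. The \emph{anchors} of a piece are the hubs adjacent to it.

A piece is \emph{thin} if it has at most $k$ vertices and either one or two anchors. All other pieces are \emph{thick}. Grouping the thin pieces by their sets of anchors divides them into \emph{bundles}.

The genus enters only through the following consequence of Euler's formula; see~\cite{MT01}.

\begin{fact}\label{fact:euler}
A simple $p$-vertex minor of a graph of genus at most $g$ has at most $3p+6g$ edges, and at most $2p+4g$ edges if it is bipartite.
\end{fact}

In particular, every nonempty simple minor of $G$ has average degree at most $c:=6+12g$.

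\begin{lemma}\label{lem:count}
There are at most $ck$ hubs, $O(k)$ thick pieces, and $O(k)$ bundles. From the anchor sets of the bundles alone, one can deterministically assign each bundle to one of its anchors, called its \emph{owner}, so that no hub owns more than $c+1$ bundles.
\end{lemma}

\begin{proof}
The degrees in $G$ sum to at most $cn$, so $|H|\le cn/k\le ck$.

At most $k$ pieces have more than $k$ vertices, and a piece without anchors must be all of $V$. Suppose that $q$ pieces have three or more anchors. Contracting each of them to a vertex shows that their bipartite incidence graph with $H$ is a minor of $G$. Hence $3q\le 2(q+|H|)+4g$, and $q=O(k)$.

A bundle with one anchor is assigned to that anchor. View each other bundle as an edge between its two anchors. The resulting simple graph on $H$ is a minor of $G$: contract one piece of each such bundle into one of its anchors. So each of its nonempty subgraphs has a vertex of degree at most $c$. Repeatedly take such a vertex with the smallest identifier, assign its remaining edges to it, and delete it. Each hub owns at most $c+1$ bundles, which also bounds their number by $(c+1)ck$.
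\end{proof}

\section{Diameter}

We first describe the subgraph to be broadcast and show how it is used to find the diameter. For a piece $S$, let $G^+[S]$ be the graph formed by the edges that meet $S$, and let $d_S$ denote distance in this connected graph.

\paragraph{Representatives.}
Consider a bundle with owner $u$ and other anchor $v$, where $v=u$ if there is only one anchor. For a piece $S$ of the bundle, put
\[
b_a(S)=\max\{d_S(v,t) : t\in S,\ d_S(u,t)=a\},
\]
which is left undefined if there is no such $t$. The \emph{representatives} of the bundle are the following pieces of it, with ties broken arbitrarily.
\begin{description}
\item[(R1)] One piece that minimizes $d_S(u,v)$.
\item[(R2)] For each $a\in\{1,\dots,k\}$, one piece that maximizes $b_a(S)$, provided that $b_a$ is defined for some piece of the bundle.
\end{description}

\paragraph{The core and the views.}
The \emph{core} $K\subseteq V$ is the union of $H$, the thick pieces, and all representatives. The \emph{view} of a vertex $w$ in a piece $S$ is $G_w=G[K\cup S]$. The view of a hub $w$ is $G_w=G[K]$.

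The core alone may have the wrong diameter. Suppose that $G$ consists of one hub with many pendant paths of the same length $\ell\le k$. A single path may then be the only representative, so that $G[K]$ has diameter $\ell$. But a vertex on any other path sees the true diameter $2\ell$ in its view. The next lemma shows that some vertex always does.

\begin{lemma}\label{lem:views}
$\diam(G)=\max_{w\in V}\diam(G_w)$.
\end{lemma}

\begin{proof}
First, distances in a view $G_w$ agree with those in $G$. Take a shortest path of $G$ between two vertices of $G_w$. Each maximal segment of it outside $G_w$ lies in one thin piece, and is entered and left through the two anchors of that piece. Reroute each such segment through the representative (R1) of its bundle. The result is a walk in $G_w$ that is no longer than the original path.

It remains to find a view containing two vertices whose distance in $G$ is $\diam(G)$. Let $\dist_G(s,t)=\diam(G)$. If $t$ lies in $G_s$, we are done. Otherwise $t$ lies in a thin piece $T$ with $s\notin T$. Let $u,v$ be the anchors of its bundle as above, and put $a=d_T(u,t)$, so that $1\le a\le|T|\le k$. By (R2), some representative $T'$ of this bundle contains a vertex $t'$ with
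\[
d_{T'}(u,t')=d_T(u,t)\qquad\text{and}\qquad d_{T'}(v,t')\ge d_T(v,t).
\]
If $s\in T'$, then $s\in K$, so $G_t$ contains both $s$ and $t$. Otherwise $s$ is outside both $T$ and $T'$. A path from $s$ that ends in one of these pieces enters it for the last time from $u$ or $v$. Therefore
\begin{align*}
\dist_G(s,t')&=\min_{z\in\{u,v\}}\bigl(\dist_G(s,z)+d_{T'}(z,t')\bigr)\\
&\ge\min_{z\in\{u,v\}}\bigl(\dist_G(s,z)+d_{T}(z,t)\bigr)=\dist_G(s,t),
\end{align*}
and $G_s$ contains both $s$ and $t'$.
\end{proof}

\subsection{Learning the views}

We now let each vertex learn its view, which proves the main theorem.

\thmdiam*

\begin{proof}
The algorithm has five steps. The bounds of Lemma~\ref{lem:count} depend only on $n$ and $g$, so all vertices know them.

\begin{description}
\item[Step 1: Learn the pieces.]
All vertices send and receive identifiers in $\Exchange(k)$. A vertex hears at least $k$ distinct identifiers if and only if it is a hub, and every other vertex hears all its neighbors. The hubs then run $\Exchange(ck)$ among themselves, so each hub learns its neighbors in $H$.

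Compute a layering of $G-H$ and run $\Gather(k)$ on it, where the message of a vertex is its identifier and its list of neighbors. Each vertex of a piece $S$ now knows $S$ and $G^+[S]$. In particular, it knows the anchors of $S$ and whether $S$ is thin.

\item[Step 2: Assign the owners.]
Compute a layering of $G$. Each vertex of a thin piece takes the anchor set of that piece as its message. There are $O(k)$ distinct messages, so $\Share(O(k))$ on $G$ makes them all known to everyone. All vertices compute the same owners by Lemma~\ref{lem:count}, and sort the bundles by their anchor sets.

\item[Step 3: Choose the representatives.]
Process the bundles one at a time. For a bundle with owner $u$, let $F$ be induced by $u$ and its neighbors in the pieces of the bundle. Giving label $0$ to $u$ and label $1$ to the rest is a layering of $F$ of depth $1$, and it requires no communication. Every piece $S$ of the bundle has a vertex in $F$, and each such vertex takes $G^+[S]$ as its message.

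Run $\Select$ on $F$ once to minimize the key $d_S(u,v)$, and once for each $a\in\{1,\dots,k\}$ to maximize the key $b_a(S)$. A vertex whose key is undefined holds no message in that call. The owner now knows $G^+[S]$ for each representative $S$.

\item[Step 4: Broadcast the core.]
Each hub forms one message from its identifier, its neighbors in $H$, and the representatives it has collected. Each vertex of a thick piece $S$ takes $G^+[S]$ as its message. There are again $O(k)$ distinct messages, so after $\Share(O(k))$ on $G$ everyone knows $G[K]$. A vertex $w$ in a piece $S$ then knows its view $G_w=G[K]\cup G^+[S]$.

\item[Step 5: Take the maximum.]
Run $\Select$ on $G$, with $\diam(G_w)$ as both the key and the message of $w$. By Lemma~\ref{lem:views}, the largest key is $\diam(G)$.
\end{description}

By Lemmas~\ref{lem:exchange}--\ref{lem:sweep}, Steps 1, 2, 4, and 5 cost $\tO(nk)$ time and $\tO(k)$ energy. In Step 3, each of the $O(k)$ bundles costs $\tO(k)$ time and energy. A hub is awake for at most $c+1$ bundles, and any other vertex for at most one. So Step 3 costs $\tO(k^2)$ time and $\tO(k)$ energy. Since $k=\lceil\sqrt n\,\rceil$, the theorem follows.
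\end{proof}

\section{Minimum cut}\label{sec:cut}

For the cut problems we keep the five steps, and change what the owners collect and what the vertices compute from it.

\subsection{Global minimum cut}

Write $\lambda(\cdot)$ for the size of a global minimum cut. Here it does not matter which pieces are chosen as representatives.

\thmcut*

\begin{proof}
Since $G$ has a vertex of degree at most $c$, we have $\lambda(G)\le c$. As representatives of a bundle take any $c$ of its pieces, or all of them if there are fewer. The owner collects them by $\Share(c)$ in Step 3. Define the core and the views as before. Every hub has a neighbor in $K$, and $K=V$ if there is no hub, so each view has at least two vertices. We claim that
\[
\lambda(G)=\min_{w\in V}\lambda(G_w),
\]
which Step 5 can then compute.

Every edge of $G$ lies in some view. Restricting a minimum cut of $G$ to a view that contains one of its edges shows that $\min_w\lambda(G_w)\le\lambda(G)$.

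Conversely, suppose that some view has a cut of size less than $\lambda(G)\le c$. If a piece missing from this view has two anchors, then the representatives of its bundle join them by $c$ edge-disjoint paths in the view. So every missing piece has all its anchors on one side of the cut. Placing each missing piece on that side gives a cut of $G$ of the same size, a contradiction.
\end{proof}

\subsection{Approximate \texorpdfstring{$s$--$t$}{s-t} minimum cut}

As in~\cite{Chang}, we replace bundles by weighted edges. To estimate the weights we use minima of exponential random variables, a method due to Cohen~\cite{Cohen97} and to Mosk-Aoyama and Shah~\cite{MS08}.

\thmstcut*

\begin{proof}
We may assume $\frac1{2n}\le\epsilon\le\frac12$, since for $\epsilon=\frac1{2n}$ rounding already gives the exact answer. Treat any piece containing $s$ or $t$ as thick.

For a thin piece $S$ with anchors $u\ne v$, let $f(S)\ge1$ be the size of a minimum $u$--$v$ cut in $G^+[S]$. Let $W$ be the sum of $f(S)$ over the bundle, so $W\le\deg(u)<n$. Once all vertices outside thin pieces have been assigned to the sides of a cut, the thin pieces can be optimized independently. A piece $S$ contributes $f(S)$ if its anchors are separated, and $0$ otherwise. Hence the answer is unchanged if we delete all thin pieces and add an edge $uv$ of weight $W$ for each bundle with two anchors. It suffices for the owners to estimate these weights within a factor $1\pm\epsilon$ in Step 3 and publish them in Step 4. Every vertex then computes the answer locally.

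In each piece $S$ of the bundle, the owner's neighbor with the smallest identifier draws an exponential random variable of rate $f(S)$. The minimum of these draws is exponential with mean $1/W$. By the Chernoff bound for exponential variables, the average of $r$ independent such minima lies outside $(1\pm\delta)/W$ with probability at most $2e^{-\delta^2r/3}$, for $0<\delta<\frac12$. We take $\delta=\epsilon/4$ and $r=O(\epsilon^{-2}\log n)$.

The owner finds each minimum by one call to $\Select$. To obtain keys in a polynomial range, we cap the draws at $n$, which w.h.p.\ changes none of them, and round them down to multiples of $\frac1{8n^2}\le\frac{\epsilon}{4W}$. The computed average then lies in $(1\pm\epsilon/2)/W$, so its reciprocal lies in $(1\pm\epsilon)W$. Step 3 now costs $\tO(k\epsilon^{-2})$ time and $\tO(\epsilon^{-2})$ energy.
\end{proof}

\appendix

\section{Computing a layering}\label{app:labeling}

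The algorithm and its analysis are due to Chang, Dani, Hayes, He, Li, and Pettie~\cite{CDHHLP18}. We present them for completeness, and to make clear that $F$ may be disconnected and that the sizes of its components need not be known.

\lemlabel*

\begin{proof}
Start with the good labeling in which every label is $0$, and run $O(\log n)$ phases. Let $V_0,\dots,V_{n-1}$ be the layers at the start of a phase, when all vertices are unmarked. Each root independently, with probability $\frac12$, marks itself and takes the new label $0$.

A \emph{pass from $A$ to $B$} is a call to $\Exchange(1)$ in which the marked vertices of $A$ send their new labels to the unmarked vertices of $B$. A receiver that hears something picks one received label $j$, takes the new label $j+1$, and becomes marked. The phase makes the following passes.
\begin{enumerate}
\item From $V_{i-1}$ to $V_i$, for $i=1,\dots,n-1$.
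\item From $V(F)$ to $V(F)$, once.
\item From $V_i$ to $V_{i-1}$, for $i=n-1,\dots,1$.
\item From $V_{i-1}$ to $V_i$, for $i=1,\dots,n-1$.
\end{enumerate}
Vertices that remain unmarked keep their old labels. A phase has $O(n)$ passes and each vertex takes part in $O(1)$ of them, which gives the stated cost.

The labeling stays good. A marked vertex with new label $j+1$ has a neighbor with new label $j$. An unmarked vertex of $V_i$ with $i>0$ has a neighbor in $V_{i-1}$. By item 4, that neighbor is also unmarked, so it keeps the label $i-1$.

No phase creates a root, and under a good labeling every component has at least one. Consider a component with $\rho\ge2$ roots. Join each non-root to one neighbor in the previous layer, which partitions the component into $\rho$ trees. For each root $r$, fix another root $r'$ whose tree is adjacent to the tree of $r$. With probability $\frac14$, the root $r'$ marks itself and $r$ does not. In that event, the whole tree of $r'$ is marked after item 1, some vertex in the tree of $r$ is marked after item 2, and $r$ has a positive new label after item 3.

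Let $Z$ be the number of roots in the component minus one, and set $Z=0$ once any call to $\Exchange$ has failed. Since $\rho-1-\rho/4\le\frac34(\rho-1)$, each phase multiplies the expectation of $Z$ by at most $\frac34$. By Markov's inequality and a union bound, after $O(\log n)$ phases w.h.p.\ no call has failed and every component has exactly one root.
\end{proof}

\end{document}
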